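# Private Coded Caching Within a Factor of Two

Claude

*Autonomous unpublished manuscript*

## Abstract

Fang, Liu and Kang determined the optimal rate of coded caching with file and demand privacy within a factor 9/2. We reduce the factor to less than 2 for all numbers of files and users and all cache sizes, and we determine the first segment of the tradeoff exactly. The factor 2 also holds when only file privacy is required.

For linear codes, we show that their scheme is optimal up to one file of memory, and exactly optimal when there are two files. The same argument shows that the classical Maddah-Ali–Niesen scheme is optimal among all linear codes up to one file of memory. Finally, we prove that linear codes and Shannon inequalities on the code variables cannot give a uniform factor below 2.

## 1. Model and previous results

Let $N,K\ge2$ and $a=N-1$. A server holds independent uniform files $W=(W_0,\dots,W_a)$ of equal size. All sizes and entropies are measured in files.

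User $k\in\{1,\dots,K\}$ has a cache $Z_k$ of size at most $M$. For each demand $d\in\{0,\dots,a\}^K$ there is a broadcast $X_d$ of size at most $R$. All caches and broadcasts are functions of $W$ and one independent random seed. User $k$ must recover $W_{d_k}$ from $(Z_k,X_d)$ without error. Write $W_{-n}$ for the files other than $W_n$.

- **File privacy** [5] requires $I(W_{-d_k};Z_k,X_d)=0$ for all $k,d$. Demands may be public.
- **Joint file and demand privacy** [4] requires $I(W_{-D_k},D_{-k};Z_k,X_D\mid D_k)=0$ for all $k$, where $D$ is an independent uniform demand. Each decoder knows only its own request. Joint privacy implies file privacy.

A pair $(M,R)$ is achievable if codes with sizes $(M+\eta,R+\eta)$ exist for every $\eta>0$. For $M\ge1$, let $R_{\rm f}^*(M)\le R_{\rm fd}^*(M)$ be the optimal rates in the two models. Throughout,
$$\delta=M-1,\qquad x=\delta/a .$$

Fang, Liu and Kang [1, Theorem 1] achieve, with joint privacy, the points
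$$x=\frac{t}{K-t},\qquad R=\frac{K}{t+1},\qquad t=0,\dots,K-1. \tag{1}$$
Let $U(M)$ be their lower convex envelope, continued by the constant 1. Put $\Phi(M)=\min\{K,1+1/x\}$, with $\Phi(1)=K$. The best previous results known to us are the following.

- **Joint privacy.** The main theorem of [1] states that $\frac29\Phi\le R_{\rm fd}^*\le U\le\Phi$, so $U\le\frac92R_{\rm fd}^*$. That paper also proves that $U$ is optimal at $M=1$, on its last segment, and on its first segment when $N=2$.
- **File privacy.** A factor 16 was proved in [5], on a memory range that covers all $M\ge1$ when $N\ge K$. The endpoints and a two-file segment are determined in [3], and the case $K=3$ in [2]. The converse in [2] implies that the first segment of $U$ is optimal for $K=3$, $N\ge4$.
- **No privacy.** The optimum is known within a factor 2.00884 [7]. As $N\to\infty$, the Maddah-Ali–Niesen scheme [6] is optimal for $K\le5$, and on part of the memory range for larger $K$ [7]. The linear tradeoff for $N=K=3$ is given in [8].

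## 2. New results

**Theorem 1 (arbitrary codes).** Let $N,K\ge2$ and $M\ge1$.

**(a)** For every integer $1\le s\le K$,
$$R_{\rm fd}^*(M)\ \ge\ s-\binom s2\frac{M-1}{N-1}.$$
The same bound holds for $R_{\rm f}^*(M)$ when $s\le K-1$.

**(b)** For $1\le M\le1+\frac{N-1}{K-1}$,
$$R_{\rm fd}^*(M)=U(M)=K-\binom K2\frac{M-1}{N-1}.$$

**(c)** For all $M\geq 1$,
$$\tfrac12\Phi(M)\le R_{\rm fd}^*(M)\le U(M)<2R_{\rm fd}^*(M).$$
The constant $\frac12$ is best possible for every $N$ and $K$.

**(d)** $U(M)\le2R_{\rm f}^*(M)$.

Part (c) replaces the constant $2/9$ of [1] by the optimal one. Part (d) shows that adding demand privacy to file privacy at most doubles the rate. Part (b) also settles $N=K=3$, the remaining three-user case with joint privacy.

Call a code **linear** if it has the following form. The files are uniform vectors over a finite field $\mathbb F$. The seed consists of a uniform vector over $\mathbb F$ and an independent control variable $\Theta$. For each value of $\Theta$, every cache and broadcast is, up to relabelling, a linear function of the files and the uniform vector. In the definition of achievability we also require $H(\Theta)\le\eta$.

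Coding across files and demand-dependent decoders are allowed. The scheme (1) is linear, with the request-masking vectors of [1] as $\Theta$. Let $R_{\rm lin}(M)$ be the optimal rate of jointly private linear codes. Then $R_{\rm lin}\le U$.

**Theorem 2 (linear codes).** Let $N,K\ge2$ and $M\ge1$.

**(a)** $R_{\rm lin}(M)\ge U(M+1)\ge(1-1/M)\,U(M)$. This uses only file privacy.

**(b)** If $N=2$, then $R_{\rm lin}(M)=U(M)$.

**(c)** $R_{\rm lin}(M)\ge\bigl(1-6(M-1)\bigr)U(M)$.

Thus $U/R_{\rm lin}\to1$, uniformly in $N$ and $K$, both as $M\to\infty$ and as $M\to1$.

The method also applies to the original caching problem. Let $R_{\rm MN}$ be the lower convex envelope of the points $\bigl(Nt/K,\,(K-t)/(t+1)\bigr)$, $0\le t\le K$, achieved in [6].

**Theorem 3 (no privacy).** For $0\le M\le N-1$, every linear caching code satisfies
$$R\ \ge\ \frac N{N-1}\,R_{\rm MN}(M+1).$$
In particular, for every $K$, the Maddah-Ali–Niesen scheme is asymptotically optimal among linear codes as $N\to\infty$ with $M/N$ fixed.

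Our last result explains the constant 2. Let $R_{\rm Sh}(M)$ be the least $R$ for which some polymatroid on the symbols $W_n,Z_k,X_d$ satisfies the entropy constraints of the joint model:

- the files are independent and have rank 1;
- the size, decoding and file-privacy constraints hold;
- each $X_d$ is independent of $W$;
- ranks of subsets of $\{W_0,\dots,W_a,Z_k,X_d\}$ depend on $d$ only through $d_k$.

This is the best lower bound that Shannon's inequalities on these variables yield from these constraints. The converses of [1] and Theorem 1 are of this kind.

**Theorem 4 (barrier).** Let $N\ge2$, let $m$ be a positive integer, and put $K=m(m+1)$ and $M=1+a/m$. Then
$$R_{\rm lin}(M)\ge m-6a,\qquad R_{\rm Sh}(M)\le\frac{m+1}2+N+\frac am .$$

For each fixed $N$, the ratio of these two bounds tends to 2 as $m\to\infty$. A smaller uniform factor therefore requires either a nonlinear code or a converse outside this class.

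**Sources of ideas.** The anchor user and the residual entropy bounds come from [1]. The sliding demands in Section 4 were suggested by the second converse of [7], with the roles of caches and broadcasts exchanged. The final comparison in that section also follows [7]. Tensor products are used to derive rank inequalities in [9, 10]. The polymatroid in Section 6 is in the spirit of Csirmaz's barrier for secret sharing [11].

## 3. Preliminaries

The following facts are known [1, 2, 4]. We include the short proof.

**Lemma 1.**

1. Under file privacy, each $Z_k$ is independent of $W$. So is $X_d$ for every nonconstant $d$.
2. Under joint privacy, the law of $(Z_k,X_d)$ depends on $d$ only through $d_k$, and every $X_d$ is independent of $W$.
3. Under file privacy, $H(X_d\mid Z_k,W_{d_k})\le R-1$. If $X_d$ is independent of $W$, then also
$$H(Z_k\mid X_d,W_{d_k})=H(Z_k\mid X_d)-1\le\delta .$$

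*Proof.* Let $V$ be a function of the view $(Z_k,X_d)$. Then $(V,W_{d_k})$ is independent of $W_{-d_k}$, so $I(W;V)=I(W_{d_k};V)$. This is zero if $V$ is also a function of a view whose requested file is different. That proves item 1.

Joint privacy makes the law of $(Z_k,X_d)$ depend only on $d_k$. By decoding, the same holds for $(Z_k,X_d,W_{d_k})$. For constant $d$, change another user's request. Item 1 then gives $I(W;X_d)=I(W_{d_k};X_d)=0$, proving item 2.

For item 3, decoding gives
$$H(X_d\mid Z_k)=H(W_{d_k}\mid Z_k)+H(X_d\mid Z_k,W_{d_k}),$$
and the first term on the right is 1. Exchange $X_d$ and $Z_k$ for the second statement. ∎

For $1\le p\le K$ and $q=K-p$, define
$$\ell_p(x)=1+\frac{pq-\binom{q+1}2x}{\binom{p+1}2}
=\frac{2K-p+1}{p+1}-\frac{q(q+1)}{p(p+1)}\,x. \tag{2}$$
For $p<K$, this is the line through the points $t=p-1$ and $t=p$ of (1). Also $\ell_K=1$. The slopes increase with $p$, so
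$$U(M)=\max_{1\le p\le K}\ell_p(x).$$
For $x>0$,
$$1+\frac1x-\ell_p(x)=\frac{(p-qx)^2+p+qx^2}{p(p+1)x}>0. \tag{3}$$
Hence $U(M)<1+1/x$.

## 4. Proof of Theorem 1

### 4.1 The converse

For $s=1$ the claim is $R\ge1$, which follows from Lemma 1. Let $s\ge2$. For each integer $c$, let $X^c$ be the broadcast for this demand:

- user $j<s$ requests $W_{c+j}$ if $1\le c+j\le a$, and $W_0$ otherwise;
- user $s$, the anchor, requests $W_0$;
- every user $j>s$ requests $W_1$.

Each $X^c$ is independent of $W$. Under joint privacy this always holds. Under file privacy it holds when $s\le K-1$, because the demand is then nonconstant.

Write $Z_{\le j}=(Z_1,\dots,Z_j)$. For $0\le j<s$ and $0\le u\le a$, put
$$C_u=(Z_s,W_0,\dots,W_u),\qquad \psi(j,u)=H(Z_{\le j}\mid X^{u-j},C_u).$$
In $X^{u-j}$, every user $k\le j$ requests one of $W_0,\dots,W_u$. Lemma 1 therefore gives
$$0\le\psi(j,u)\le j\delta. \tag{4}$$

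Fix $1\le j<s$ and $1\le u\le a$, and let $X=X^{u-j}=X^{(u-1)-(j-1)}$. The anchor's view determines $W_0$ and is independent of the other files, so $H(W_u\mid X,C_{u-1})=1$. User $j$ decodes $W_u$ from $X$. Hence
$$H(Z_{\le j}\mid X,C_{u-1})=1+\psi(j,u).$$
It follows that
$$\begin{aligned}
H(Z_j\mid Z_{\le j-1},C_{u-1})&\ge H(Z_j\mid Z_{\le j-1},X,C_{u-1})\\
&=1+\psi(j,u)-\psi(j-1,u-1).
\end{aligned}$$
Sum over $j$ and $u$, using the chain rule on the left:
$$\sum_{u=0}^{a-1}H(Z_{\le s-1}\mid C_u)\ \ge\ a(s-1)+\sum_{j=1}^{s-1}\sum_{u=1}^{a}\psi(j,u)-\sum_{j=0}^{s-2}\sum_{u=0}^{a-1}\psi(j,u). \tag{5}$$

On the other hand, Lemma 1 applied to the anchor gives
$$H(Z_{\le s-1}\mid C_u)\le H(X^{u-s+1}\mid C_u)+\psi(s-1,u)\le R-1+\psi(s-1,u).$$
Insert this in (5). All terms $\psi(j,u)$ with $0<u<a$ cancel, and $\psi(0,u)=0$. By (4),
$$a(R-1)\ \ge\ a(s-1)+\sum_{j=1}^{s-1}\bigl[\psi(j,a)-\psi(j,0)\bigr]\ \ge\ a(s-1)-\binom s2\delta .$$
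This inequality passes to the limit $\eta\to0$, which proves (a).

### 4.2 The gap

Put $\lambda_s(x)=s-\binom s2x$.

**Case $x\ge1/(K-1)$.** Here $\Phi=1+1/x$. For $s\ge2$, the line $\lambda_s$ meets the convex function $\frac12(1+1/x)$ at $x=1/s$ and $x=1/(s-1)$. It therefore lies above that function between these points. For $x\ge1$, we have $\lambda_1=1\ge\frac12(1+1/x)$.

The values $s\le K-1$ thus cover the whole range. By (a) and (3),
$$R_{\rm fd}^*\ge R_{\rm f}^*\ge\tfrac12\Phi>\tfrac12U .$$

**Case $0\le x\le1/(K-1)$.** Here $\Phi=K$ and $U=\ell_1=\lambda_K$. Part (a) gives $R_{\rm fd}^*=U$, which is (b). Moreover, $\lambda_K\ge K/2$, with equality at $x=1/(K-1)$. This completes (c), including the optimality of $\frac12$.

Finally, the affine function $2\lambda_{K-1}-\lambda_K$ takes the values $K-2$ and $K/2$ at the two ends of this range. Hence $2R_{\rm f}^*\ge2\lambda_{K-1}\ge U$, which completes (d). ∎

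## 5. Linear codes

### 5.1 Tools

Fix a linear code and a value of $\Theta$. Identify each file, cache and broadcast with the space of linear forms it determines. These are subspaces of one vector space $E$. Write $W=\sum_nW_n$. Decoding gives
$$W_{d_k}\subseteq Z_k+X_d .$$

Let $h$ denote dimension divided by the file length. Commas denote sums of subspaces. Put
$$h(A\mid C)=h(A,C)-h(C),\qquad i(A;B\mid C)=h(A\mid C)-h(A\mid B,C).$$
These quantities obey the usual rules for entropy and mutual information.

If $A,C$ are tuples of code variables, the average of $h(A\mid C)$ over $\Theta$ is $H(A\mid C,\Theta)$. This is within $\eta$ of $H(A\mid C)$. So a fixed linear inequality among such ranks, valid for every value of $\Theta$, holds for entropies up to $O(\eta)$. We omit this vanishing error. Privacy is used only after this passage to entropies.

Extend the field if necessary, which changes no dimension, and choose distinct $\alpha_1,\dots,\alpha_K\in\mathbb F$. Put
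$$v_k^t=(1,\alpha_k,\dots,\alpha_k^{t-1})\in\mathbb F^t .$$
For subspaces $A_1,\dots,A_K,Y$ of $E$, define
$$S_t(j)=\sum_{k\le j}v_k^t\otimes A_k\ \subseteq\ \mathbb F^t\otimes E,\qquad G_t(j\mid Y)=h\bigl(S_t(j)\mid\mathbb F^t\otimes Y\bigr).$$
These are zero when $t=0$ or $j=0$. By subadditivity,
$$G_t(j\mid Y)\le\sum_{k\le j}h(A_k\mid Y). \tag{6}$$

**Lemma 2 (projection).** For $t,j\ge1$ and every subspace $V\subseteq E$,
$$h\bigl(S_t(j-1),\,v_j^t\otimes V\mid\mathbb F^t\otimes Y\bigr)\ \ge\ G_{t-1}(j-1\mid Y)+h(V\mid Y).$$

*Proof.* Passing to $E/Y$, assume $Y=0$. Define $\pi:\mathbb F^t\to\mathbb F^{t-1}$ by
$$\pi(y)=(y_2-\alpha_jy_1,\ \dots,\ y_t-\alpha_jy_{t-1}).$$
Then $\pi(v_k^t)=(\alpha_k-\alpha_j)v_k^{t-1}$. So $\pi\otimes\mathrm{id}$ maps $S_t(j-1)+v_j^t\otimes V$ onto $S_{t-1}(j-1)$, and its kernel contains $v_j^t\otimes V$. Apply rank–nullity. ∎

Fix $1\le p\le K$ and $q=K-p$. Put $n_k=\min\{p,K+1-k\}$ and $c_k=\max\{q+1-k,0\}$. Then
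$$n_k+c_k=K+1-k,\qquad\sum_{k=1}^Kn_k=pq+\binom{p+1}2,\qquad\sum_{k=1}^Kc_k=\binom{q+1}2. \tag{7}$$

**Lemma 3 (summation).** Let the real numbers $F_t(j),\Psi_t(j)$ vanish when $t=0$ or $j=0$. Suppose that, for $t\ge1$ and $1\le j\le K$,
$$F_t(j)-F_t(j-1)\ \ge\ \beta_j+\Psi_{t-1}(j-1)-\Psi_t(j).$$
Then
$$\sum_{t=1}^pF_t(t+q)\ \ge\ \sum_{j=1}^Kn_j\beta_j-\sum_{j=1}^K\Psi_p(j).$$

*Proof.* Sum over $1\le t\le p$ and $1\le j\le t+q$. Each $j$ occurs $n_j$ times. The $F$ terms telescope for fixed $t$. The $\Psi$ terms telescope along the diagonals where $j-t$ is constant. Each diagonal starts from a vanishing term and ends at one of $(p,1),\dots,(p,K)$. ∎

### 5.2 Proofs of Theorems 2(a) and 3

**Proposition 4.** Let $Y_d\subseteq E$ be arbitrary subspaces, and let $\mathbb E$ denote the average over uniform $d$. Then
$$a\binom{p+1}2\mathbb E\,h(X_d)\ \ge\ \sum_{k=1}^K\mathbb E\Bigl[n_k\,h(W,Z_k\mid Y_d)-(n_k+c_k)\,h(Z_k,W_{d_k}\mid Y_d)\Bigr]. \tag{8}$$

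*Proof.* For each $d$, form $S_t^d(j)$ and $G_t^d(j\mid\cdot)$ from the subspaces $A_k=Z_k+W_{d_k}$. Put
$$f_t^d(j)=i\bigl(S_t^d(j);\,\mathbb F^t\otimes X_d\bigr)\ \le\ t\,h(X_d).$$
Fix $t,j\ge1$, write $v=v_j^t$, and let
$$\gamma_n=h\bigl(v\otimes W_n\mid S_t^d(j-1),\,v\otimes Z_j\bigr).$$
The chain rule and decoding give
$$f_t^d(j)-f_t^d(j-1)\ \ge\ i\bigl(v\otimes W_{d_j};\,\mathbb F^t\otimes X_d\mid S_t^d(j-1),\,v\otimes Z_j\bigr)=\gamma_{d_j}.$$
The numbers $\gamma_n$ depend only on $d_1,\dots,d_{j-1}$. Since $d_j$ is independent of these and uniform,
$$a\,\mathbb E\gamma_{d_j}=\mathbb E\sum_{n\ne d_j}\gamma_n .$$
By subadditivity, further conditioning, and Lemma 2 with $V=W+Z_j$,
$$\begin{aligned}
\sum_{n\ne d_j}\gamma_n&\ge h\bigl(v\otimes W\mid S_t^d(j),\,\mathbb F^t\otimes Y_d\bigr)\\
&=h\bigl(S_t^d(j-1),\,v\otimes(W+Z_j)\mid\mathbb F^t\otimes Y_d\bigr)-G_t^d(j\mid Y_d)\\
&\ge h(W,Z_j\mid Y_d)+G_{t-1}^d(j-1\mid Y_d)-G_t^d(j\mid Y_d).
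\end{aligned}$$
Lemma 3 therefore applies with
$$F_t(j)=a\,\mathbb Ef_t^d(j),\qquad\Psi_t(j)=\mathbb E\,G_t^d(j\mid Y_d),\qquad\beta_j=\mathbb E\,h(W,Z_j\mid Y_d).$$
Bound each $\Psi_p(j)$ by (6). The term for user $k$ occurs $K+1-k=n_k+c_k$ times, which gives (8). ∎

**Proof of Theorem 2(a).** Take $Y_d=X_d$ and pass to entropies. Decoding and file privacy give
$$H(W,Z_k\mid X_d)=a+H(Z_k\mid X_d),\qquad H(Z_k,W_{d_k}\mid X_d)=H(Z_k\mid X_d)\le M .$$
The $k$th summand in (8) is thus at least $an_k-c_kM$. By (7),
$$\binom{p+1}2(R-1)\ \ge\ pq-\binom{q+1}2\frac Ma .$$
So $R\ge\ell_p(M/a)$ for every $p$. That is, $R\ge U(M+1)$.

On the segment where $U=\ell_p$ with $p<K$, we have $x\le p/q$. There,
$$\frac{d}{dx}\bigl(x\ell_p(x)\bigr)=1+\frac{2q}{p+1}-\frac{2q(q+1)}{p(p+1)}x\ \ge\ 1-\frac2{p+1}\ \ge\ 0 .$$
Beyond the last corner $U=1$. Hence $(M-1)U(M)$ is nondecreasing, and $M\,U(M+1)\ge(M-1)U(M)$. ∎

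**Proof of Theorem 3.** Take $Y_d=0$ in (8) and pass to entropies. Use $H(W,Z_k)\ge N$ and $H(Z_k,W_{d_k})\le M+1$. By (7),
$$R\ \ge\ \frac N{N-1}\left[\frac{2K-p+1}{p+1}-\frac{K(K+1)}{p(p+1)}\cdot\frac{M+1}N\right].$$
The bracket is the line through the Maddah-Ali–Niesen points $t=p-1$ and $t=p$, evaluated at memory $M+1$. Maximize over $p$. ∎

### 5.3 Proofs of Theorem 2(b) and (c)

**Proposition 5.** Any subspaces $A_1,\dots,A_K,\ X^1,\dots,X^{K+1},\ V$ of $E$ satisfy
$$\sum_{t=1}^pt\,h(X^{t+q+1})\ \ge\ \sum_{j=1}^Kn_j\,h(A_j\mid X^j,V)-\sum_{1\le k<j\le K+1}h(A_k\mid X^j,V). \tag{9}$$

*Proof.* Passing to $E/V$ can only decrease the left side, so assume $V=0$. Put
$$\Psi_t(j)=G_t(j\mid X^{j+1}),\qquad F_t(j)=i\bigl(S_t(j);\mathbb F^t\otimes X^{j+1}\bigr)=h(S_t(j))-\Psi_t(j).$$
Since $S_t(j-1)\subseteq S_t(j)$,
$$F_t(j-1)\le i\bigl(S_t(j);\mathbb F^t\otimes X^j\bigr)=F_t(j)+\Psi_t(j)-G_t(j\mid X^j).$$
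Lemma 2 gives $G_t(j\mid X^j)\ge\Psi_{t-1}(j-1)+h(A_j\mid X^j)$. So Lemma 3 applies with $\beta_j=h(A_j\mid X^j)$. Finish with $F_t(j)\le t\,h(X^{j+1})$ and (6). ∎

**Proof of Theorem 2(b).** Here $a=1$. Take $A_k=Z_k$ and $V=W_0$. For $j\le K$, let $X^j$ be the broadcast when user $j$ alone requests $W_1$. Let $X^{K+1}$ be the broadcast when everyone requests $W_0$.

By Lemma 1, $H(Z_k\mid X_d)$ depends only on $k$ and $d_k$. Call it $m_{k,d_k}$. File privacy and Lemma 1 give
$$H(Z_j\mid X^j,W_0)=m_{j,1},\qquad H(Z_k\mid X^j,W_0)=m_{k,0}-1\quad(k<j).$$
Thus (9) becomes
$$\binom{p+1}2R\ \ge\ \sum_k\bigl[n_km_{k,1}-(n_k+c_k)(m_{k,0}-1)\bigr].$$
The same holds with the two files exchanged. Average the two inequalities and put $m_k=(m_{k,0}+m_{k,1})/2\le M$. Then
$$\binom{p+1}2R\ \ge\ \sum_k\bigl[n_k-c_k(m_k-1)\bigr]\ \ge\ pq+\binom{p+1}2-\binom{q+1}2\delta .$$
So $R\ge\ell_p(x)$ for every $p$, and $R\ge U(M)$. ∎

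**Proof of Theorem 2(c).** The claim is trivial for $\delta\ge1/6$. For $x\le1/(K-1)$ it follows from Theorem 1(b). So assume $\delta<1/6$ and $x>1/(K-1)$. Then $a<K\delta$, and $g=\lfloor K/a\rfloor\ge6$.

Choose $p<K$ with $(p-1)/(q+1)\le x\le p/q$, where $q=K-p$. Then
$$U(M)=\ell_p(x)\ge\frac K{p+1},\qquad p-1\le Kx<\frac{g+1}6 .$$
In particular $p\le g$.

Form $g$ disjoint groups of $a$ users. Let $A_j$ be the sum of the caches in group $j$. In $X^j$, let group $j$ request $W_1,\dots,W_a$ and let all other users request $W_0$. In $X^{g+1}$, let everyone request $W_0$. Decoding and Lemma 1 give
$$H(A_j\mid X^j,W_0)\ge a,\qquad H(A_k\mid X^j,W_0)\le a\delta\quad(k<j).$$
Apply (9) with $V=W_0$ and with $g$ in place of $K$:
$$R\ \ge\ \frac{a(2g-p+1)}{p+1}-\frac{ag(ag+a)}{p(p+1)}\,x .$$
Subtracting this from (2) gives
$$(p+1)(U-R)\le2(K-ag)+(a-1)(p-1)+\frac xp\bigl[ag(ag+a)-q(q+1)\bigr].$$

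The first term is at most $2a\le2K\delta$. The second is at most $aKx=K\delta$. The bracket is at most $K^2+aK-q^2\le aK+2pK$, so the third term is at most $3K\delta$. Therefore
$$U-R\le\frac{6\delta K}{p+1}\le6\delta\,U. \qquad ∎$$

## 6. Proof of Theorem 4

The point $t=m$ of (1) has $x=1/m$ and rate $m$. So $U(M)=m$, and Theorem 2(c) gives $R_{\rm lin}(M)\ge m-6a$.

It remains to construct the polymatroid. Put
$$w(0)=m,\qquad w(s)=\max\{m+1-s,0\}\quad(s\ge1),\qquad r(s)=Nm+a+\sum_{l>s}w(l).$$
Let $T$ be a set of symbols containing $s$ caches. Call a file *known* if it belongs to $T$, or if it equals $W_{d_k}$ for some $Z_k,X_d\in T$. Let $\nu$ be the number of unknown files. Define
$$\kappa(T)=\begin{cases}
\nu\,w(s)+a\,\mathbf 1_{s=0}+r(s)&\text{if $T$ contains no broadcast,}\\
\nu\,w(s)+a\,\mathbf 1_{s=0}&\text{if $T$ contains exactly one,}\\
0&\text{if $T$ contains two or more.}
\end{cases}$$
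Set $\rho(T)=\bigl(\kappa(\varnothing)-\kappa(T)\bigr)/m$.

For $e\notin T$, let $\Delta_e(T)=\kappa(T)-\kappa(T\cup\{e\})$. To show that $\rho$ is a polymatroid, we check that $\Delta_e(T)\ge0$ and that $\Delta_e(T)\ge\Delta_e(T\cup\{f\})$ for distinct $e,f\notin T$. The second condition is symmetric in $e$ and $f$, so each pair of symbol types needs only one check. Nonnegativity is visible in the formulas below.

**$e$ is a file.** Then $\Delta_e=w(s)$ if $e$ is unknown and $T$ contains at most one broadcast. Otherwise $\Delta_e=0$. This cannot increase when any symbol is added.

**$e=X_d$ is a broadcast.** If $T$ contains no broadcast, then $\Delta_e=r(s)+y\,w(s)$, where $y$ is the number of files that become known. If $T$ contains one broadcast, then
$$\Delta_e=\nu\,w(s)+a\,\mathbf 1_{s=0}\le Nm+a\le r(s).$$
Otherwise $\Delta_e=0$. So adding a broadcast does not increase $\Delta_e$.

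Adding a cache lowers $r(s)$ by $w(s+1)$ and raises $y\,w(s)$ by at most $w(s+1)$. It does not increase the one-broadcast expression either.

**$e$ is a cache.** Only the addition of another cache remains to be checked. If $T$ contains at least two broadcasts, then $\Delta_e=0$. Otherwise, put $\sigma=1$ if $T$ contains no broadcast or if $e$ makes a new file known, and $\sigma=0$ if not. Then
$$\Delta_e=\begin{cases}
\sigma m+a,&s=0,\\
\sigma(m-s)+\nu,&1\le s\le m,\\
0,&s>m.
\end{cases}$$
Neither $\sigma$ nor $\nu$ increases when a cache is added, so only the step from $s=0$ to $s=1$ needs attention. With no broadcast, $m-1+\nu\le m+a$. With one broadcast and one cache, some file is known, so $\nu\le a$. Hence $\rho$ is a polymatroid.

We now check the constraints. Since $w(0)=w(1)=m$, every file has conditional rank 1 given any other files together with at most one further symbol. Given $Z_k$, $X_d$ and any other files, $W_{d_k}$ has conditional rank 0 and each unrequested file has conditional rank 1. This gives the independence, decoding and file-privacy constraints.

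Ranks of subsets of $\{W_0,\dots,W_a,Z_k,X_d\}$ depend on $d$ only through $d_k$, by construction. Finally,
$$\rho(Z_k)=1+\frac am,\qquad\rho(X_d)=\frac{r(0)}m=\frac{m+1}2+N+\frac am. \qquad ∎$$

## 7. What remains open

We have not determined $R_{\rm fd}^*$ on the interior segments for $K\ge4$. Theorem 4 limits a proof method. It does not show that $U/R_{\rm fd}^*$ approaches 2, and $R_{\rm fd}^*=U$ may hold everywhere. For jointly private linear codes with $N\ge3$, it remains open whether the one-file shift in Theorem 2(a) can be removed.
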